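# Geometric linearisation of optimal transport by harmonic replacement of the Kantorovich potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Koch's geometric linearisation theorem for optimal transport with a strongly $p$-convex cost and arbitrary marginals. Earlier proofs construct a competing transport plan from a Neumann problem on a carefully chosen ball. We work on the dual side: we average the Hopf–Lax evolution of the Kantorovich potential in time, and take its $c^*$-harmonic replacement in a fixed ball. The theorem then follows by integrating one pointwise inequality against a cut-off.

## 1. The theorem

Let $1<p<\infty$, $q=p/(p-1)$ and $V(z,b)=(|z|^2+|b|^2)^{(p-2)/2}|z-b|^2$. As in [K], the cost $c\in C^1(\mathbb R^d)$ satisfies, for some $\Lambda\ge1$, all $z,b\in\mathbb R^d$ and all $t\in[0,1]$:

- **(H1)** $c(tz+(1-t)b)+\Lambda^{-1}t(1-t)V(z,b)\le t\,c(z)+(1-t)c(b)$;
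- **(H2)** $\Lambda^{-1}|z|^p\le c(z)\le\Lambda|z|^p$;
- **(H3)** $|c(z)-c(b)|\le\Lambda(|z|+|b|)^{p-1}|z-b|$;
- **(H4)** $|\nabla c(z)-\nabla c(b)|\le\Lambda(|z|+|b|)^{p-2}|z-b|$.

Let $c^*$ be the convex conjugate of $c$, and put $A=\nabla c^*=(\nabla c)^{-1}$. The constants $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $d,p,\Lambda$.

Let $\lambda,\mu$ be nonnegative measures of equal finite mass. Let $\pi$ be an optimal plan, meaning a finite-cost minimiser of $\int c(x-y)\,d\pi$ among their couplings. Put $\#_R=(B_R\times\mathbb R^d)\cup(\mathbb R^d\times B_R)$, $\kappa_\nu=\nu(B_4)/|B_4|$, and

$$
E=\int_{\#_4}c(x-y)\,d\pi,\qquad
D=\sum_{\nu=\lambda,\mu}\Big(W_p^p(\nu\llcorner B_4,\ \kappa_\nu\,dz\llcorner B_4)+|\kappa_\nu-1|^p\Big).
$$

When small, these are comparable to the quantities $E(4)$ and $D(4)$ of [K].

**Theorem 1.** *For every $\tau>0$ there are $\varepsilon>0$ and $C_\tau<\infty$, depending only on $\tau,d,p,\Lambda$, with the following property. If $E+D\le\varepsilon$, there is $\phi\in W^{1,q}(B_3)\cap C^1(B_3)$ with $\operatorname{div}A(\nabla\phi)=0$ in $B_3$ such that*

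$$
\int_{\#_1}c\big(x-y-A(\nabla\phi(x))\big)\,d\pi\le\tau E+C_\tau D,\tag{1}
$$

$$
\sup_{B_2}|\nabla\phi|^q+\int_{B_3}|\nabla\phi|^q\le CE.\tag{2}
$$

The proof shows that $x\in B_2$ for $\pi$-a.e. $(x,y)\in\#_1$, so (1) makes sense.

This gives the main theorem of [K], Theorem 1.1. The introduction of [K] abbreviates the bound in (1) to "$\lesssim\tau E+D$". The precise estimate [K, Theorem 7.1] has a $\tau$-dependent constant in front of $D$, as does the quadratic version [KO, Proposition 1]. The appendix, which the proof does not use, shows that this dependence cannot be removed in general.

### Previous proofs

For the quadratic cost, the theorem is due to Goldman and Otto [GO] for Hölder densities, and to Goldman, Huesmann and Otto [GHO] for arbitrary measures. The simplest proof I know for arbitrary measures is that of Koch and Otto [KO], which [K] extends to the costs above. The 2026 extensions to shifted $p$-costs [GKT] and to the boundary [CKX] follow the same scheme.

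In [K], after an $L^\infty$ bound on the displacement, this scheme requires:

1. entry and exit measures of trajectories on spheres, and their approximation by $L^p$ densities;
2. a lemma restricting $D$ to smaller balls, and the selection of a good radius;
3. a nonlinear Neumann problem, with regularity up to the boundary and stability under smoothing of the data;
4. a localisation of optimality, and a Benamou–Brenier competitor;
5. a quasi-orthogonality inequality, and estimates for its error terms.

### What is new

The contribution is the proof. Items 1–4 disappear, and item 5 is replaced by the Fenchel–Young inequality. Their work is done by the elementary Lemma 2. The only non-elementary input is the classical interior $C^{1,\alpha}$ estimate for equations of $q$-Laplace type. It is also used in [K], and here it enters only in the last step.

The conclusion improves slightly: the radius is fixed, the equation is homogeneous, and $D$ does not appear in (2). Our $\phi$ comes from a Dirichlet problem, so it need not coincide with the Neumann solution built in [K].

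Several ingredients are borrowed. Hopf–Lax interpolation of potentials is classical [V, Chapter 7]. In [AST, AVT] the Hopf–Lax flow is started from a solution of the linearised equation in order to bound the global transport cost from below. We go the other way, starting from the true potential, and we work locally. The two-point argument for (12) is standard; compare [GO, K, GKT].

## 2. Standard facts

**Optimality.** We use only that $S=\operatorname{spt}\pi$ is $c$-cyclically monotone [V, Theorem 5.10]. That is, $\sum_i c(x_i-y_i)\le\sum_i c(x_{i+1}-y_i)$ for every finite cycle of pairs $(x_i,y_i)\in S$.

**Convexity.** By (H2), $c^*(\xi)\sim|\xi|^q$. Taking $b=A(\xi)$ and letting $t\to0$ in (H1) bounds the Fenchel–Young gap from below:

$$
F(z,\xi):=c(z)+c^*(\xi)-\xi\cdot z=c(z)-c(b)-\xi\cdot(z-b)\ge\Lambda^{-1}V(z,A(\xi)).\tag{3}
$$

By (3) and (H4), $(\nabla c(z)-\nabla c(b))\cdot(z-b)\gtrsim V(z,b)$ and $|\nabla c(z)-\nabla c(b)|\sim(|z|+|b|)^{p-2}|z-b|$. Since $\nabla c(0)=0$, inverting gives $|A(\xi)|\sim|\xi|^{q-1}$ and

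$$
\begin{aligned}
|A(\xi)-A(\zeta)|&\lesssim(|\xi|+|\zeta|)^{q-2}|\xi-\zeta|,\\
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)&\gtrsim(|\xi|+|\zeta|)^{q-2}|\xi-\zeta|^2.
\end{aligned}\tag{4}
$$

**Interior regularity** [DiB, T, L]. Under (4) there is $\alpha=\alpha(d,p,\Lambda)\in(0,1)$ with the following property. If $R\in\{2,3\}$, $\phi\in W^{1,q}(B_R)$, and $\operatorname{div}A(\nabla\phi)$ is constant in $B_R$, then $\phi\in C^1(B_R)$ and

$$
\|\nabla\phi\|_{C^{0,\alpha}(B_{R-1})}\lesssim\|\nabla\phi\|_{L^q(B_R)}.\tag{5}
$$

This is usually stated for $A\in C^1(\mathbb R^d\setminus\{0\})$, with constants depending only on (4). To remove that qualitative assumption, average $M^TA(M\xi)$ against a smooth density of matrices $M$ concentrating at the identity. This preserves (4), and the solutions with the same boundary values converge in $W^{1,q}$.

## 3. The averaged potential

**Lemma 2.** *Let $0<\theta\le1/6$. There are locally bounded Borel functions $f\le u\le g$ on $\mathbb R^d$, with $u$ locally Lipschitz, such that*

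$$
(1-3\theta)\,c^*(\nabla u)\le g-f\quad\text{a.e.},\tag{6}
$$

*and, for all $(x,y)\in S$ and all $x',y'\in\mathbb R^d$,*

$$
c(x-y)\le f(x')-g(y')+\Lambda\theta^{1-p}\big(|x-x'|+|y-y'|\big)^p.\tag{7}
$$

*Proof.* We start with the Rockafellar–Rüschendorf potential. Fix $(x_0,y_0)\in S$ and set

$$
v(z)=\inf\Big\{\sum_{i=0}^n\big[c(x_{i+1}-y_i)-c(x_i-y_i)\big]:\ n\ge0,\ (x_i,y_i)\in S,\ x_{n+1}=z\Big\}.
$$

Cyclical monotonicity gives $v(x_0)=0$. Appending a pair $(x,y)\in S$ to a chain gives

$$
v(z)-c(z-y)\le v(x)-c(x-y)\qquad\text{for all }z.
$$

Taking $z=x_0$ shows that $v(x)$ is finite.

For $0<t\le1$ put $c_t(z)=t\,c(z/t)$ and

$$
u_t(z)=\sup_{\tilde x}\,[\,v(\tilde x)-c_t(\tilde x-z)\,].
$$

Then $u_t$ is lower semicontinuous, and $u_1(y)=v(x)-c(x-y)$ for $(x,y)\in S$. Convexity gives $c_t(\tilde x-z')\le c_s(\tilde x-z)+c_{t-s}(z-z')$, and hence

$$
u_s(z)\le u_t(z')+c_{t-s}(z-z')\qquad(0<s<t\le1).\tag{8}
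$$

In particular $u_t$ is nondecreasing in $t$. Moreover, for $(x,y)\in S$ and $0<t<1$,

$$
v(x)-c_t(x-z)\le u_t(z)\le v(x)-c(x-y)+c_{1-t}(z-y),\tag{9}
$$

so $u_t$ is locally bounded. Define

$$
f=u_\theta,\qquad g=u_{1-\theta},\qquad u=\frac1{1-3\theta}\int_\theta^{1-2\theta}u_t\,dt.
$$

Then $f\le u\le g$. The lower bound in (9) for $f(x')$ and the upper bound for $g(y')$ give (7), because $c_\theta(z)\le\Lambda\theta^{1-p}|z|^p$.

For $0<h\le\theta$ and $b\in\mathbb R^d$, (8) gives $u_t(z+hb)\le u_{t+h}(z)+h\,c(b)$. Integrating in $t$,

$$
\begin{aligned}
(1-3\theta)\big[u(z+hb)-u(z)-h\,c(b)\big]
&\le\int_{1-2\theta}^{1-2\theta+h}u_t(z)\,dt-\int_\theta^{\theta+h}u_t(z)\,dt\\
&\le h\,(g-f)(z).
\end{aligned}
$$

Taking $|b|=1$ shows that $u$ is locally Lipschitz. At a point of differentiability, divide by $h$, let $h\to0$, and take the supremum over $b$. This gives (6). ∎

The point of (7) is that $x'$ and $y'$ are free. We will take them uniformly distributed, so that $f$ and $g$ are never integrated against a singular measure.

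## 4. Proof of Theorem 1

There is one parameter, $\theta\in(0,1/6]$. It is assumed small in terms of $d,p,\Lambda$ and is fixed at the end. Set

$$
r=\theta^p,\qquad K=\theta^{1-p},\qquad\beta=\min\{1,p-1\},\qquad\varepsilon=r^{p(d+2)/\beta}.
$$

Note that $Kr=\theta$ and $\varepsilon\le r^{p+d+1}$. Assume $E+D\le\varepsilon$, so that $\kappa_\lambda,\kappa_\mu\in[\frac12,2]$.

### Step 1. Gluing, and shortness of displacements

Let $P_x(dx')$ be the disintegration of a $W_p$-optimal coupling of $\lambda\llcorner B_4$ with $\kappa_\lambda\,dz\llcorner B_4$. For $x\notin B_4$, let $P_x$ be the Dirac mass at $x$. Define $Q_y(dy')$ from $\mu$ in the same way, and put

$$
\gamma=(\pi\llcorner\#_4)(dx\,dy)\,P_x(dx')\,Q_y(dy'),\qquad\sigma=|x-x'|+|y-y'|.
$$

Then $\gamma$ has mass $\lesssim1$, $\int\sigma^p\,d\gamma\lesssim D$, and $\int|x-y|^p\,d\gamma\lesssim E$. For $h$ vanishing outside $B_4$,

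$$
\int h(x')\,d\gamma=\kappa_\lambda\int h\,dz,\qquad\int h(y')\,d\gamma=\kappa_\mu\int h\,dz.\tag{10}
$$

Consider the $2$-Lipschitz function $L(z)=\min_{(x,y)\in S}(|x-z|+|y-z|)$. We claim that

$$
\int_{B_4}L^p\lesssim E+D,\qquad L\le r\ \text{ on }B_4.\tag{11}
$$

The first bound follows from (10), since $L(x')\le2\sigma+|x-y|$ holds $\gamma$-a.e. If $L(z)>r$ at some $z\in B_4$, then $L>r/2$ on $B_4\cap B_{r/4}(z)$. This gives $r^{p+d}\lesssim\varepsilon\le r^{p+d+1}$, which is false for small $\theta$.

Next we show that

$$
|x-y|\le C\sqrt r\le\tfrac18\qquad\text{on }S\cap\#_{7/2}.\tag{12}
$$

Suppose $l=|x-y|>s:=\sqrt r$ and $y\in B_{7/2}$; the case $x\in B_{7/2}$ is symmetric. Let $z\in B_4$ be the point of the segment $[x,y]$ at distance $s$ from $y$. By (11) there is $(\tilde x,\tilde y)\in S$ with $|\tilde x-z|+|\tilde y-z|\le s^2$. Monotonicity, (H2) and (H3) give

$$
c(x-y)\le c(x-\tilde y)+c(\tilde x-y)\le c(x-z)+Cs^2l^{p-1}+Cs^p.
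$$

By convexity, $c(x-z)\le(1-s/l)\,c(x-y)$. Hence $s\,l^{p-1}\lesssim s^2l^{p-1}+s^p$. For small $s$ this gives $l\lesssim s$, proving (12).

Fix a $4$-Lipschitz function $\eta:\mathbb R^d\to[0,1]$ with $\eta=1$ on $B_{13/4}$ and $\eta=0$ outside $B_{7/2}$. Our weight is

$$
\omega=\min\{\eta(x'),\eta(y')\}.
$$

We have, $\gamma$-a.e.,

$$
\omega=1\quad\text{if }\sigma\le\tfrac18\text{ and one of }x,y,x',y'\text{ lies in }B_3.\tag{13}
$$

Indeed, in that case (12) applies, so the four points are within $1/4$ of each other.

### Step 2. Harmonic replacement

If $D\ge r^pE$, the theorem holds with $\phi=0$ and $C_\tau=r^{-p}$. So assume $D<r^pE$, and write $\delta=E^{1/p}$. Then

$$
\|\sigma\|_{L^p(\gamma)}+|\kappa_\lambda-1|+|\kappa_\mu-1|\lesssim r\delta,\qquad\|x'-y'\|_{L^p(\gamma)}\lesssim\delta,\qquad\delta^\beta\le r^{d+2}.\tag{14}
$$

Take $f,u,g$ from Lemma 2. **Let $\phi$ minimise $\int_{B_3}c^*(\nabla\phi)$ in $u+W^{1,q}_0(B_3)$, and extend it by $u$ outside $B_3$.** The minimiser exists by the direct method, and it solves $\operatorname{div}A(\nabla\phi)=0$ in $B_3$.

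Put $I=\int\eta\,c^*(\nabla\phi)\,dz$. Since $\eta=1$ on $B_3$, minimality and (6) give

$$
(1-3\theta)\,I\le\int\eta\,(g-f)\,dz.\tag{15}
$$

Taking $x'=y'$ in (7) gives $0\le g-f\le\Lambda KL^p$. So, by (6) and (11),

$$
\int_{B_4}c^*(\nabla\phi)\le\int_{B_4}c^*(\nabla u)\lesssim KE.\tag{16}
$$

In particular, since $K\ge1$, both $\nabla u$ and $\nabla\phi$ have $L^q(B_4)$-norm $\lesssim K\delta^{p-1}$.

Let $w=\phi*\rho_r$, where $\rho_r$ is a standard even mollifier supported in $B_r$. Both $h=f-w$ and $h=g-w$ satisfy

$$
\|h\|_{L^q(B_{7/2})}\lesssim K\delta^{p-1},\qquad\|h\|_{L^q(B_{7/2}\setminus B_3)}\lesssim Kr\,\delta^{p-1}.\tag{17}
$$

To see this, write $|h|\le(g-f)+|\phi-w|+|u-\phi|$ and estimate each term in $L^q(B_{7/2})$.

- By (11), $g-f\lesssim KrL^{p-1}$, which has norm $\lesssim Kr\delta^{p-1}$.
- The norm of $\phi-w$ is at most $r\|\nabla\phi\|_{L^q(B_4)}\lesssim Kr\delta^{p-1}$.
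- The function $u-\phi$ vanishes outside $B_3$, and has norm $\lesssim K\delta^{p-1}$ by Poincaré's inequality.

### Step 3. Integrating the pointwise inequality

Rewrite (7) as

$$
c(x-y)-\big(w(x')-w(y')\big)\le(f-w)(x')-(g-w)(y')+\Lambda K\sigma^p.\tag{18}
$$

We integrate this against $\omega\,d\gamma$.

*The right side.* For $h=f-w$, (10) gives

$$
\int\omega\,h(x')\,d\gamma-\int\eta h\,dz=(\kappa_\lambda-1)\int\eta h\,dz-\int\big(\eta(x')-\omega\big)h(x')\,d\gamma.
$$

The nonnegative factor $\eta(x')-\omega$ vanishes if $x'\notin B_{7/2}$, and is always at most $4|x'-y'|$. By (13) it is at most $8\sigma$ if $x'\in B_3$. By Hölder's inequality, (10), (14) and (17), the absolute value of the last display is therefore

$$
\lesssim r\delta\,\|h\|_{L^q(B_{7/2})}+\delta\,\|h\|_{L^q(B_{7/2}\setminus B_3)}\lesssim Kr\,\delta^p=\theta E.
$$

The same argument applies to $(g-w)(y')$. Also $K\int\sigma^p\,d\gamma\lesssim Kr^pE\le\theta E$. So the integral of the right side of (18) is at most $-\int\eta(g-f)\,dz+C\theta E$.

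*The left side.* Write $\xi=\nabla w(x')$. Where $\omega>0$, both $x'$ and $y'$ lie in $B_{7/2}$. On that ball $|\nabla^2w|\lesssim r^{-d-1}K\delta^{p-1}$, so Taylor's formula gives

$$
|w(x')-w(y')-\xi\cdot(x-y)|\lesssim|\xi|\,\sigma+r^{-d-1}K\delta^{p-1}|x'-y'|^{1+\beta}.
$$

Since $1+\beta\le p$, Hölder's inequality, (10) and (14) bound the integral of this against $\omega\,d\gamma$ by

$$
CK\delta^{p-1}\big(r\delta+r^{-d-1}\delta^{1+\beta}\big)\lesssim\theta E.
$$

Combining the two sides with (15), we obtain

$$
\int\omega\,\big[c(x-y)-\xi\cdot(x-y)\big]\,d\gamma+(1-3\theta)\,I\le C\theta E.\tag{19}
$$

### Step 4. The Fenchel–Young gap is small

We have $\kappa_\lambda\,\eta*\rho_r\le\eta+Cr\mathbf 1_{B_4}$. So (10), Jensen's inequality and (16) give

$$
\int\omega\,c^*(\xi)\,d\gamma\le\kappa_\lambda\int\eta\,c^*(\nabla w)\,dz\le\kappa_\lambda\int(\eta*\rho_r)\,c^*(\nabla\phi)\,dz\le I+C\theta E.\tag{20}
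$$

Insert $\xi\cdot(x-y)\le\frac14c^*(\xi)+\frac14c(4(x-y))$ into (19) and use (20). This gives $\frac12I\le\frac14I+CE$, so $I\lesssim E$, with a constant independent of $\theta$. Adding (19) and (20) now yields

$$
\int\omega\,F(x-y,\xi)\,d\gamma\le3\theta I+C\theta E\lesssim\theta E.\tag{21}
$$

### Step 5. Conclusion

We have $\int_{B_3}|\nabla\phi|^q\lesssim I\lesssim E$. Thus (5) gives $\|\nabla\phi\|_{C^{0,\alpha}(B_2)}\lesssim\delta^{p-1}$, which proves (2).

It remains to replace $\xi$ by $\nabla\phi(x)$ in (21). Let $(x,y)\in S\cap\#_1$, so that $x\in B_{9/8}$ by (12).

If $\sigma\le\sqrt r$, then $\omega=1$ by (13), and $\xi$ is an average of $\nabla\phi$ over $B_r(x')\subset B_{2\sqrt r}(x)\subset B_2$. Hence $|\xi-\nabla\phi(x)|\lesssim r^{\alpha/2}\delta^{p-1}$. Since $\nabla_\zeta F(z,\zeta)=A(\zeta)-z$ and $|A(\zeta)|\sim|\zeta|^{q-1}$,

$$
F(x-y,\nabla\phi(x))\le\omega F(x-y,\xi)+Cr^{\alpha/2}\delta^{p-1}\big(\delta+|x-y|\big).
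$$

The set $\{\sigma>\sqrt r\}$ has $\gamma$-measure $\lesssim r^{p/2}E$ by (14). There we simply use $F(x-y,\nabla\phi(x))\lesssim1$, which follows from (12) and (2). Integrating, and using (21) and $F\ge0$,

$$
\int_{\#_1}F(x-y,\nabla\phi(x))\,d\pi\lesssim\big(\theta+r^{\alpha/2}+r^{p/2}\big)E\lesssim\theta^{\alpha/2}E.\tag{22}
$$

For any $s\in(0,1)$, distinguishing whether or not $|z-b|\le s(|z|+|b|)$ gives

$$
c(z-b)\lesssim s^p(|z|+|b|)^p+s^{-2}V(z,b).
$$

Take $z=x-y$, $b=A(\nabla\phi(x))$ and $s=\theta^{\alpha/8}$. Since $|b|\lesssim\delta$, (3) and (22) give

$$
\int_{\#_1}c\big(x-y-A(\nabla\phi(x))\big)\,d\pi\le C\theta^{\alpha/8}E.
$$

Choosing $\theta$ with $C\theta^{\alpha/8}\le\tau$ proves (1). ∎

**Remark.** The proof gives $\varepsilon^{-1}$ and $C_\tau$ polynomial in $1/\tau$. By (12), Step 5 works equally well if $\nabla\phi$ is evaluated at any other point of the segment $[x,y]$.

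## Appendix. The constant in front of $D$ must depend on $\tau$

This appendix only settles how the abbreviation in [K, Theorem 1.1] must be read.

**Proposition 3.** *Let $d=2$ and $1<p<2$. There is a cost satisfying (H1)–(H4) for which no constant $C_*$ has the following property. For every $\tau>0$ and every optimal plan with $E+D$ sufficiently small, some $\phi$ with $\operatorname{div}A(\nabla\phi)$ constant in $B_2$ and $\int_{B_2}|\nabla\phi|^q\le C_*(E+D)$ makes the left side of (1) at most $C_*(\tau E+D)$.*

We use a staircase laminate, a device due to Faraco [F]; see [CT] for its use with the $p$-Laplacian. A *finite laminate* with barycentre $0$ is obtained from the Dirac mass at $0\in\mathbb R^{2\times2}$ by finitely many splittings. Each splitting replaces an atom by two atoms with rank-one difference, preserving mass and barycentre. Every such measure is a weak limit of the gradient distributions of uniformly Lipschitz maps in $C_c^\infty(B_1;\mathbb R^2)$ ([MŠ, Lemma 3.2], followed by mollification).

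*Proof.* **The cost.** Choose $k>1$ with $\frac{k+2}{2(2k+1)}=2^{-p}$, which is possible since $1<p<2$. Let $a(t)=kt$ for $t\ge0$ and $a(t)=t/k$ for $t<0$. Set

$$
c(z)=\tfrac1p\big(z_1a^{-1}(z_1)+z_2^2\big)^{p/2},\qquad\text{so that}\qquad c^*(\xi)=\tfrac1q\big(\xi_1a(\xi_1)+\xi_2^2\big)^{q/2}.
$$

This cost is $C^1$ and positively $p$-homogeneous, and $\nabla^2c\sim|z|^{p-2}\mathrm{Id}$ off the line $z_1=0$. Integration along segments gives (H1)–(H4).

**The laminate.** Write $(t_1,t_2)$ for $\operatorname{diag}(t_1,t_2)$. Split $0$ into the four points $(\pm1,\pm1)$. Then split

$$
(-1,1)=\tfrac{k}{2k+1}\big(\tfrac1k,1\big)+\tfrac{k+1}{2k+1}(-2,1),\qquad
(-2,1)=\tfrac{k}{2k+2}\big(-2,-\tfrac2k\big)+\tfrac{k+2}{2k+2}(-2,2).
$$

This sends a fraction $2^{-p}$ of the mass at $(-1,1)$ to $2(-1,1)$, and the rest to the graph $t_2=a(t_1)$. Repeat at $2^i(-1,1)$ for $1\le i<n$. The resulting laminate $\nu$ satisfies

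$$
\int|a(t_1)-t_2|^p\,d\nu\lesssim1,\qquad\int|t_1|^p\,d\nu\gtrsim n.
$$

Fix $M\ge1$. Taking $n$ large and normalising, we find $U,W\in C_c^\infty(B_1)$ with $\|\nabla U\|_{L^p}=1$ and $\|J-Z\|_{L^p}\le1/M$, where

$$
J=\big(a(\partial_1U),\,(q-1)\partial_2U\big),\qquad Z=(\partial_2W,\,-\partial_1W).
$$

The field $J$ is a bi-Lipschitz function of $\nabla U$, which has mean zero. Hence $\|J-J_0\|_{L^p(B_1)}\gtrsim1$ for every constant vector $J_0$.

**The plan.** Take $s>0$ small depending on $U,W,M,C_*$. Put $h=s^{2/\alpha}$ and $\tau=h^2(s/M)^p$. Finally take $\delta>0$ small depending on all of these. Let $\psi(x)=x_2+shU(x/h)$, so that

$$
j:=A(\nabla\psi)=e_2+sJ(\cdot/h)+O(s^2),\qquad j=e_2\ \text{ outside }B_h.
$$

Let $T=\mathrm{id}-\delta j$, $\lambda=dx\llcorner B_5$ and $\pi=(\mathrm{id},T)_\#\lambda$. By (3) and $p<2$, for $x,z\in B_5$,

$$
c(z-Tx)-c(x-Tx)\ge\delta^{p-1}\nabla\psi(x)\cdot(z-x)+C^{-1}|z-x|^2\ge\delta^{p-1}\big(\psi(z)-\psi(x)\big).
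$$

So $\delta^{p-1}\psi$ is a Kantorovich potential and $\pi$ is optimal. Also $E\sim\delta^p$.

Let $\Phi$ be the flow of the divergence-free field $-Z(\cdot/h)$ at time $\delta s$. The map $T_0=\Phi-\delta e_2$ preserves Lebesgue measure and agrees with $T$ outside $B_h$. Both maps send $B_h$ into $B_4$. Thus $\kappa_\lambda=\kappa_\mu=1$, and the pair $(T,T_0)$ couples $\mu\llcorner B_4$ with $dz\llcorner B_4$. Therefore

$$
D\le\int_{B_h}|T-T_0|^p\le h^2(2\delta s/M)^p,\qquad\tau E+D\lesssim M^{-p}h^2(\delta s)^p.
$$

**The contradiction.** Let $\phi$ be as in the statement. By (4) and (5), the field $b=\delta^{-1}A(\nabla\phi)$ oscillates by $O(h^\alpha)=O(s^2)$ on $B_h$. So on $B_h$ we have $j-b=s\,(J(\cdot/h)-J_0)+O(s^2)$ for a constant $J_0$. The left side of (1) is then

$$
\gtrsim\delta^p\int_{B_h}|j-b|^p\gtrsim h^2(\delta s)^p.
$$

Hence $C_*\gtrsim M^p$ for every $M$, which is impossible. ∎
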